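\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fp}{\operatorname{fp}\!\int}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Multi-vortex traveling waves]{Existence, selection and symmetry breaking of multi-vortex traveling waves for the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq1$, we construct slow traveling waves of the planar Gross-Pitaevskii equation with $N(N+1)/2$ pairs of degree $\pm1$ vortices. Liu and Wei obtained these waves for $N\leq34$, and conjectured that the underlying Adler-Moser polynomial always has simple roots. We prove this conjecture. We also study which members of the full Adler-Moser family of vortex configurations give traveling waves. They must be critical points of an explicit function, which enters the action at order $\e^4|\ln\e|$ in the speed $\e$, and every nondegenerate critical point occurs. It follows that the wave with three separated pairs is unique, while for six pairs there is a second wave, with no fore-aft symmetry.
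\end{abstract}

\maketitle

\section{Introduction}

Superfluids and Bose-Einstein condensates are commonly described by the Gross-Pitaevskii equation
\[
i\partial_t\Psi=\Delta\Psi+\Psi(1-|\Psi|^2)\quad\text{in }\R^2.
\]
A function $U(x,y-\e t)$ solves it exactly when
\begin{equation}\label{TW}
E(U):=i\e\partial_yU+\Delta U+U(1-|U|^2)=0\quad\text{in }\R^2.
\end{equation}
We consider small speeds $\e>0$ and solutions of finite energy, meaning that $\nabla U$ and $1-|U|^2$ belong to $L^2$. We write $z=x+iy=re^{i\theta}$. At $\e=0$, \eqref{TW} is the Ginzburg-Landau equation, whose vortices of degree $\pm1$ are denoted by $v_\pm=S(r)e^{\pm i\theta}$.

The study of \eqref{TW} goes back to Jones and Roberts \cite{JR}. Solutions were obtained variationally by Bethuel, Gravejat and Saut \cite{BS,BGS}. Bellazzini and Ruiz \cite{BR} found a nonconstant solution for almost every speed in $(0,\sqrt2)$, and recently Gui, Lai, Qin and Wei \cite{GLQW} found one for every such speed. The slow wave with two vortices, including its uniqueness, was analyzed by Chiron and Pacherie \cite{CP1,CP2}. Waves with more vortices were computed by Chiron and Scheid \cite{CS}. Liu and Wei \cite{LW} constructed waves with $N(N+1)/2$ vortex pairs for $N\leq34$. Their vortices are located by an Adler-Moser polynomial $A_N$, recalled in Section \ref{AM}. The bound $34$ comes from a computer check that $A_N$ has simple roots, which they conjectured for all $N$. Our first result removes this restriction.

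\begin{theorem}\label{main}
Let $N\geq1$ and $n=N(N+1)/2$. The roots $\alpha_1,\dots,\alpha_n$ of $A_N$ are simple, and the $2n$ points $p_k=-2\alpha_k$, $q_k=-\bar p_k$ are distinct. There is $\e_0=\e_0(N)>0$ such that for $\e\in(0,\e_0)$, equation \eqref{TW} has a finite energy solution
\[
U_\e=\prod_{k=1}^{n}v_+(z-\e^{-1}p_k)\,v_-(z-\e^{-1}q_k)+o(1),
\]
where $o(1)\to0$ uniformly in $\R^2$ as $\e\to0$. It tends to $1$ at infinity, and $U_\e(-\bar z)=U_\e(z)=\overline{U_\e(\bar z)}$.
\end{theorem}

\begin{remark}
In particular, the number of geometrically distinct waves of speed $\e$ tends to infinity as $\e\to0$. The factor $-2$ adapts the normalization of $A_N$ to \eqref{TW}. For $N=1$ it puts the vortices at $\pm\e^{-1}$, as in \cite{CP1}.
\end{remark}

We next ask whether these are all the waves of this shape. A \emph{configuration} $a=(a_1,\dots,a_{2n})=(p_1,\dots,p_n,q_1,\dots,q_n)$ consists of distinct points, with degrees $d_j=1$ for $j\leq n$ and $d_j=-1$ for $j>n$. The order of points of the same degree is disregarded. Put
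\begin{gather*}
V_{\e,a}=\prod_{k=1}^nv_+(z-\e^{-1}p_k)\,v_-(z-\e^{-1}q_k),\\
F_j=\frac12+\sum_{k\neq j}\frac{d_k}{a_j-a_k},\qquad
\sigma_j=-\sum_{k\neq j}\frac{d_k}{(a_j-a_k)^2},\qquad
\Sigma(a)=\sum_{j=1}^{2n}|\sigma_j|^2.
\end{gather*}
We call $a$ \emph{balanced} if all $F_j$ vanish. This forces $n=N(N+1)/2$ for some $N$, and the balanced configurations form a complex manifold $\M_N$ of dimension $N$. Only one of these $N$ dimensions comes from translations. We say that finite energy solutions $U_k$ with speeds $\e_k\to0$ \emph{concentrate at} $a$ if $\|U_k-V_{\e_k,a^k}\|_{L^\infty}\to0$ for some configurations $a^k\to a$.

\begin{theorem}\label{select}
\textup{(i)} If $U_k$ concentrates at $a$, then $a\in\M_N$ for some $N$, and $a$ is a critical point of $\Sigma|_{\M_N}$.

\textup{(ii)} If moreover $U_k(-z)=\overline{U_k(z)}$, then for large $k$, $U_k$ is the solution of Theorem \ref{main} up to a constant phase.

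\textup{(iii)} Let $a$ be a critical point of $\Sigma|_{\M_N}$ which is nondegenerate modulo translations. Then there are solutions, defined for all small $\e$, which concentrate at $a$. Any sequence concentrating at $a$ eventually coincides with them up to translations and constant phases.
\end{theorem}

\begin{theorem}\label{break}
\textup{(i)} Suppose $U_k$ concentrates at a configuration with $n\leq5$. Then $n\in\{1,3\}$, and for large $k$, $U_k$ is the solution of Theorem \ref{main} up to a translation and a constant phase.

\textup{(ii)} Let $n=6$. For all small $\e$ there is a finite energy solution $\tilde U_\e=V_{\e,a^\e}+o(1)$, with $a^\e$ in a fixed compact subset of $\M_3$, such that $\tilde U_\e$ is even in $x$ but $|\tilde U_\e|$ is not symmetric about any line $y=\mathrm{const}$.
\end{theorem}

\begin{remark}
We do not find all critical points of $\Sigma|_{\M_N}$ for $N\geq3$, and symmetry breaking for $N\geq4$ is left open. Theorems \ref{select} and \ref{break} do not cover vortices of higher degree, or mutual distances not comparable to $\e^{-1}$.
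\end{remark}

The proofs rely on a variational Lyapunov-Schmidt reduction, in the spirit of \cite{DKM}. We work in an energy space, where the term $i\e\partial_y$ is a small perturbation; see \cite{CP1} for the difficulty this term causes in weighted $L^\infty$ spaces. The reduced action turns out to be constant on $\M_N$ through order $\e^2$. This is the traveling analogue of a cancellation found by Esposito \cite{E} and Kurzke \cite{K} for stationary vortices. The next term is $-\frac{9\pi}2\e^4|\ln\e|\,\Sigma$.

Section \ref{AM} treats the roots of $A_N$ and the nondegeneracy of $\M_N$. Section \ref{Pri} contains the linear theory of one vortex. Theorems \ref{main} and \ref{select} are proved in Section \ref{non}, and Theorem \ref{break} in Section \ref{SB}.

\section{Adler-Moser polynomials and balanced configurations}\label{AM}

For $s=(s_1,s_2,\dots)$, define polynomials $\theta_k$ by
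\[
\sum_{k\geq0}\theta_k(z;s)\lambda^k=\exp\Big(z\lambda+\sum_{j\geq1}\frac{s_j\lambda^{2j-1}}{2j-1}\Big),
\]
so that $\theta_k'=\theta_{k-1}$. The Adler-Moser polynomial $\Theta_N(z;s)$ is the monic multiple of the Wronskian $\Wr(\theta_1,\theta_3,\dots,\theta_{2N-1})$. It has degree $n=N(N+1)/2$ and depends only on $\xi=z+s_1$ and $s_2,\dots,s_N$. It is homogeneous of weight $n$ if $z$ has weight $1$ and $s_j$ has weight $2j-1$. We have $\Theta_0=1$ and
\[
\Theta_1=\xi,\qquad\Theta_2=\xi^3-s_2,\qquad\Theta_3=\xi^6-5s_2\xi^3+9s_3\xi-5s_2^2.
\]
With $\mathbf e=(\frac12,\frac12,\dots)$, the polynomial of \cite{LW} is $A_N=\Theta_N(\cdot\,;\mathbf e)$. We use three classical facts.

\smallskip
\noindent(P1) \cite{AM} $\Theta_N''\Theta_{N-1}-2\Theta_N'\Theta_{N-1}'+\Theta_N\Theta_{N-1}''=0$.

\noindent(P2) (\cite{B,C}; see also \cite[Section 2]{LW}) The function $\Psi=e^z\Theta_N(z;s-2\mathbf e)/\Theta_N(z;s)$ solves $\Psi''+2(\ln\Theta_N(z;s))''\Psi=\Psi$.

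\noindent(P3) \cite{AMM,AM} If distinct points $\xi_j$ satisfy $\sum_{k\neq j}(\xi_j-\xi_k)^{-3}=0$ for all $j$, then $\prod_j(z-\xi_j)=\Theta_N(z;s)$ for some $N$ and $s$.

\subsection{The roots of $A_N$}

\begin{proposition}\label{simple}
For every $N$, all roots of $A_N$ are simple.
\end{proposition}

\begin{proof}
For $s=\mathbf e$ the generating function is $G=e^{z\lambda}\big(\frac{1+\lambda}{1-\lambda}\big)^{1/4}$. Comparing coefficients in $(1-\lambda^2)\lambda\partial_\lambda G=((z+\frac12)\lambda-z\lambda^3)G$ gives
\[
k\theta_k-(k-2)\theta_{k-2}=(z+\tfrac12)\theta_k'-z\theta_k'''.
\]
Hence the span of $\theta_1,\theta_3,\dots,\theta_{2N-1}$ is invariant under $f\mapsto f''$ and under $f\mapsto(z+\frac12)f'-zf'''$.

Let $e_1<\dots<e_N$ be the orders of vanishing at $z_0\neq0$ of the nonzero elements of this span. By the invariance, this set is stable under subtracting $2$ or $3$, as long as the result is nonnegative. It therefore contains $0,1,\dots,e_N-2$, and so it is $\{0,\dots,N-1\}$ or $\{0,\dots,N-2,N\}$. The Wronskian vanishes at $z_0$ to order $\sum_i(e_i-i+1)\leq1$.

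It remains to show that $A_N(0)\neq0$. Multiplying $G$ by the even series $(1-\lambda^2)^{1/4}$ does not change the Wronskian, and turns $G$ into $e^{z\lambda}(1+\lambda)^{1/2}$. The Wronskian at $0$ is thus $\det\big(\binom{1/2}{2i-k}\big)_{i,k=1}^N$. By the hook-content formula \cite[I.3, Example 4]{Mac}, this equals the product of $(\frac12+\text{content})/(\text{hook length})$ over the boxes of the partition $(N,N-1,\dots,1)$. Contents are integers, so the product is not zero.
\end{proof}

\begin{remark}
By \cite{KM}, the generating function $e^{z\lambda}(1+\lambda)^{1/2}$ identifies $A_N$ with the Umemura polynomial of parameter $\frac12$ for the third Painlev\'e equation. Once this is observed, Proposition \ref{simple} can also be deduced from the results on these polynomials in \cite{Am,CLL}.
\end{remark}

\subsection{The balanced configurations}

For a configuration $a$, let
\[
h=\sum_j\frac{d_j}{z-a_j},\quad w=\frac12+h,\quad T=\sum_j\frac1{(z-a_j)^2},\quad\mathcal V=\sum_k\frac2{(z-q_k)^2}.
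\]
Near $a_j$ we have $w=d_j(z-a_j)^{-1}+F_j+\sigma_j(z-a_j)+\cdots$. Comparing principal parts, we get
\begin{equation}\label{ric}
w^2-\frac14-T=w'+w^2-\frac14-\mathcal V=\sum_j\frac{2d_jF_j}{z-a_j}.
\end{equation}
The function $\Psi=e^{z/2}\prod_k(z-p_k)/(z-q_k)$ has $\Psi'/\Psi=w$. So $a$ is balanced if and only if
\begin{equation}\label{sch}
\Psi''=(\tfrac14+\mathcal V)\Psi.
\end{equation}
In that case, expanding $w^2-d_jw'=\frac14+2\sum_{d_k=d_j}(z-a_k)^{-2}$ at $a_j$ yields
\begin{equation}\label{locus}
d_j\sigma_j=\frac14+\sum_{k\neq j,\ d_k=d_j}\frac2{(a_j-a_k)^2},\qquad\sum_{k\neq j,\ d_k=d_j}\frac1{(a_j-a_k)^3}=0.
\end{equation}

For $t\in\C^N$ put $P_t(z)=\Theta_N(z/2;t-\mathbf e)$ and $Q_t(z)=\Theta_N(z/2;t+\mathbf e)$. Let $\Omega_N$ be the set of $t$ for which both have simple roots. Since $Q_0(z)=A_N(z/2)$ and $P_0(z)=\pm A_N(-z/2)$, we have $0\in\Omega_N$. Being Zariski open, $\Omega_N$ is connected. For $t\in\Omega_N$, let $a(t)$ consist of the roots $p_k$ of $P_t$ and the roots $q_k$ of $Q_t$. The next lemma is essentially classical.

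\begin{lemma}\label{param}
The balanced configurations are exactly the $a(t)$ with $t\in\Omega_N$, $N\geq1$. The map $t\mapsto a(t)$ is an injective immersion.
\end{lemma}

\begin{proof}
By (P2), $e^{z/2}P_t/Q_t$ solves \eqref{sch}. At a common root of $P_t$ and $Q_t$ this function would be regular and nonzero, while $\mathcal V$ has a pole. So there is no common root, and $a(t)$ is a balanced configuration.

Conversely, let $a$ be balanced. By \eqref{locus} and (P3), the $q_k$ are the roots of some $Q_t$. The Wronskian of the solutions $\Psi$ and $e^{z/2}P_t/Q_t$ of \eqref{sch} is constant, and is $e^z$ times a rational function. Hence it vanishes, and the $p_k$ are the roots of $P_t$.

Suppose $\Theta_N(\cdot\,;s)=\Theta_N(\cdot\,;s')$. By (P1), $D=\Theta_{N-1}(\cdot\,;s)-\Theta_{N-1}(\cdot\,;s')$ solves $\Theta_N''D-2\Theta_N'D'+\Theta_ND''=0$. If $D\neq0$, its degree $m$ satisfies $(n-m)^2=n+m$, which is impossible since $m<N(N-1)/2$. So $D=0$, and by induction $s_j=s_j'$ for $j<N$. Finally, $\Theta_N$ is affine in $s_N$, with coefficient a nonzero multiple of $\Wr(\theta_1,\dots,\theta_{2N-3},1)\neq0$. Thus $s_N=s_N'$. The same argument, with directional derivatives in $s$ instead of differences, shows that the map is an immersion.
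\end{proof}

Translations change only $t_1$, and the barycenter of $a(t)$ is $-2t_1$. The symmetries $U\mapsto\overline{U(\bar z)}$ and $U\mapsto U(-\bar z)$ of \eqref{TW} reflect a configuration, and the second one also reverses its degrees. By homogeneity, they act as $t\mapsto\bar t$ and $t\mapsto-\bar t$.

If $\xi_1,\dots,\xi_n$ are the roots of $\Theta_N(\cdot\,;s)$, assumed simple, put
\[
\pi_j=\sum_{k\neq j}(\xi_j-\xi_k)^{-2},\qquad H(s)=\sum_j|\pi_j|^2.
\]
For $s=t\pm\mathbf e$, \eqref{locus} gives $\sum_j\pi_j=2\sum_j\xi_j\sum_{k\neq j}(\xi_j-\xi_k)^{-3}=0$, and shows that the numbers $d_j\sigma_j$ are the numbers $\frac14+\frac12\pi_j$. Therefore
\begin{equation}\label{SH}
\Sigma(a(t))=\frac n8+\frac14\big(H(t+\mathbf e)+H(t-\mathbf e)\big).
\end{equation}

\subsection{Linearization at a balanced configuration}

Liu and Wei \cite{LW} studied the kernel of $DF$ at $a(0)$ by linearizing Darboux transformations. We treat all of $\M_N=a(\Omega_N)$, using the Lenard recursion of the KdV hierarchy.

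\begin{proposition}\label{nondeg}
The set $\M_N$ is a complex submanifold of dimension $N$, and $\ker DF(a)=T_a\M_N$ for every $a\in\M_N$.
\end{proposition}

\begin{proof}
By Lemma \ref{param} and the implicit function theorem, it suffices to prove $\dim_\C\ker DF(a)\leq N$. Let $\Pi=\Psi^2$, and let $\mathcal R$ be the space of functions $R=\sum_kc_k(z-q_k)^{-2}$ such that $\Res_{q_k}(R'\Pi)=0$ for all $k$.

If $\dot a\in\ker DF(a)$, differentiating \eqref{ric} gives $(\dot w\Pi)'=\dot{\mathcal V}\Pi$. Here $\dot{\mathcal V}=-2R'$ with $R=\sum\dot q_k(z-q_k)^{-2}$, so $R\in\mathcal R$. If $R=0$, then $\dot w\Pi$ is constant, hence $\dot w=0$ and $\dot a=0$. So it is enough to show that $\dim\mathcal R\leq N$.

Let $\mathcal Lf=f'''-4\mathcal Vf'-2\mathcal V'f$. Then $\mathcal L\Pi=\Pi'$ by \eqref{sch}, and $f\mathcal Lg+g\mathcal Lf$ is always a derivative. Take $R\in\mathcal R$ and put the origin at $q_k$. Since $a$ is balanced, $\Pi=cz^{-2}+O(1)$ with $c\neq0$. Thus $R=c'\Pi+D$ with $D$ holomorphic at $0$, and the residue condition says that $D''(0)=0$. It follows that
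\[
\mathcal LR=c'\Pi'-8z^{-2}D'+8z^{-3}D+O(1)=c''z^{-3}+O(1).
\]
As $\mathcal LR$ vanishes at infinity, $\mathcal LR=\tilde R'$ with $\tilde R=\sum\tilde c_k(z-q_k)^{-2}$. Moreover $\tilde R\in\mathcal R$, because $\Res(\Pi\mathcal LR)=-\Res(R\Pi')=\Res(R'\Pi)=0$.

Suppose that $R\sim z^{-m}$ at infinity. Since $\mathcal V\sim N(N+1)z^{-2}$,
\[
\mathcal LR=(m+1)(2N-m)(2N+m+2)z^{-m-3}+O(z^{-m-4}).
\]
So unless $m=2N$, $\tilde R$ vanishes at infinity to order exactly $m+2$. Only finitely many orders occur in $\mathcal R$. Hence they all lie in $\{2,4,\dots,2N\}$, and $\dim\mathcal R\leq N$.
\end{proof}

\section{Preliminaries on the degree one vortex}\label{Pri}

The vortices $v_\pm$ are smooth, $S'>0$, and as $r\to\infty$ (see \cite{CEQ,HH})
\begin{equation}\label{asy}
S=1-\tfrac12r^{-2}+O(r^{-4}),\qquad S'=r^{-3}+O(r^{-5}),\qquad S''=O(r^{-4}).
\end{equation}
Write $\ip fg=\Re(\bar fg)$. For $v=v_\pm$ let
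\[
B(\xi)=\int|\nabla\xi|^2-(1-S^2)|\xi|^2+2\ip v\xi^2 .
\]
We use the following theorem of del Pino, Felmer and Kowalczyk \cite{DFK}. \emph{If the three terms are integrable, then $B(\xi)\geq0$, with equality only for real linear combinations of $\partial_xv$ and $\partial_yv$.}

We shall perturb a function $u$ in the form $e^{i\varphi}(u+\zeta)$. Let $\mathcal H$ be the Hilbert space of pairs $\eta=(\varphi,\zeta)$, with $\varphi$ real and taken modulo constants and $\zeta$ complex, normed by
\[
\|\eta\|^2=\int|\nabla\varphi|^2+|\Delta\varphi|^2+|\zeta|^2+|\nabla\zeta|^2.
\]
Test functions are dense in $\mathcal H$. In these variables the second variation of the energy $\int\frac12|\nabla U|^2+\frac14(1-|U|^2)^2$ at $u$ is
\begin{align*}
\mathcal Q_u(\eta)=\int&|\nabla\zeta|^2-(1-|u|^2)|\zeta|^2+2\ip u\zeta^2+|u|^2|\nabla\varphi|^2\\
&+2\big(\ip{iu}{\nabla\zeta}+\ip{i\zeta}{\nabla u}\big)\cdot\nabla\varphi.
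\end{align*}
The representation is redundant. We remove the redundancy with $\Gamma_u\eta=\Delta\varphi+\ip{iu}\zeta$, which imitates the gauge condition for magnetic vortices in \cite{GS}. Since $\ip{iu}{\nabla\zeta}=\nabla\ip{iu}\zeta+\ip{i\zeta}{\nabla u}$, an integration by parts gives
\begin{gather}
\mathcal Q_u(\eta)+\|\Gamma_u\eta\|_{L^2}^2=\|\eta\|^2+\int\ip u\zeta^2+K_u(\eta),\label{gauge}\\
K_u(\eta)=\int4\ip{i\zeta}{\nabla u}\cdot\nabla\varphi-(1-|u|^2)(2|\zeta|^2+|\nabla\varphi|^2).\notag
\end{gather}
From now on $\chi$ is a fixed smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{one}
We have $\mathcal Q_v\geq0$ on $\mathcal H$. If $\mathcal Q_v(\eta)=0$, $\Gamma_v\eta=0$ and $\int\ip v\zeta\,z\chi(2r)=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
We may take $v=v_+$. Let $\xi=\zeta+i\varphi v$. Since $v$ is a solution, $\mathcal Q_v(\eta)=B(\xi)$ for test functions. So $\mathcal Q_v\geq0$ by density.

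If $\mathcal Q_v(\eta)=0$, then $\eta$ is in the kernel of the bilinear form, and $\xi$ solves the linearized Ginzburg-Landau equation. The circular mean $\beta(r)$ of $\Im(e^{-i\theta}\xi)$ is bounded near $0$ and solves $\beta''+\beta'/r-\beta/r^2+(1-S^2)\beta=0$. Hence it is a multiple of $S$, and we fix the constant in $\varphi$ so that $\beta=0$. The circular mean of $S\varphi$ is then in $L^2$, and the Poincar\'e inequality on circles gives $\varphi/(1+r)\in L^2$. Thus $\nabla\xi$, $\xi/(1+r)$ and $\ip v\xi$ are in $L^2$.

Testing the equation with $\chi(r/R)\xi$ and letting $R\to\infty$, we get $B(\xi)=0$. So $\xi=c_1\partial_xv+c_2\partial_yv$, and the integral condition forces $c_1=c_2=0$. Now $\zeta=-i\varphi v$, so $\varphi\in H^2$ and $\Gamma_v\eta=\Delta\varphi-S^2\varphi=0$. Hence $\eta=0$.
\end{proof}

\section{Construction and selection of multi-vortex solutions}\label{non}

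Equation \eqref{TW} is the Euler-Lagrange equation of the action
\[
I(U)=\int\Big(\frac12|\nabla U|^2+\frac14(1-|U|^2)^2\Big)+\frac\e2\int^*\ip{iU}{\partial_yU}.
\]
Following Mari\c s \cite{Mar}, we set $\int^*(f+\partial_y\varphi)=\int f$ when $f\in L^1$ and $\nabla\varphi\in L^2$. This is well defined. Indeed, if $\partial_y\varphi\in L^1$, then for $g\in C_c^\infty(\R)$ and $R\to\infty$,
\[
\int\partial_y\varphi\,g'(x)\chi(|y|/R)=\int\partial_x\varphi\,g(x)\,\partial_y\big(\chi(|y|/R)\big)\to0.
\]
So $\int\partial_y\varphi\,dy$ is constant in $x$, and being integrable it is zero.

Let $a$ range over a set of configurations which is invariant under translations and the two reflections, and compact modulo translations. Fix $\delta\in(0,1)$ with $|a_j-a_k|>12\delta$ on this set. All estimates are uniform in $a$, and $C_\e$ denotes various quantities independent of $a$.

\subsection{The approximate solution and its error}

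In this subsection and the next we use the variable $\e z$, still called $z$. The operator in \eqref{TW} becomes $\e^2\mathcal E$, where $\mathcal E(u)=i\partial_yu+\Delta u+\e^{-2}u(1-|u|^2)$. Let $(r_j,\theta_j)$ be polar coordinates at $a_j$, and put
\begin{gather*}
\phi=\sum_jd_j\theta_j,\qquad\Phi=\phi+\frac y2,\qquad b=|\nabla\Phi|^2-\frac14=|w|^2-\frac14,\\
S_j=S(r_j/\e),\qquad\chi_j=\chi(r_j/\e),\qquad\beta_j=\chi(r_j/\delta),\\
g_j=b-r_j^{-2},\qquad m_j=S_j^2-1+\e^2r_j^{-2},\qquad X_j+iY_j=\sigma_je^{2i\theta_j}.
\end{gather*}
The approximate solution is $u=u_a=\rho e^{i(\phi+\psi)}$, where
\begin{equation}\label{ans}
\rho^2=1-\e^2b+\sum_j(\beta_jm_j+\e^2\chi_jg_j),\qquad\psi=\frac32\e^2\sum_j(\beta_j-\chi_j)Y_j.
\end{equation}
For $r_j\leq\delta$ this reads $\rho^2=S_j^2-\e^2(1-\chi_j)g_j$, so $u$ is smooth.

We treat two cases together. We set $\kappa=1$ for general $a$, and $\kappa=0$ when $a$ is restricted to $\M_N$. Near $a_j$, we move the origin to $a_j$ and drop the index from $r,\theta,d,g,X,Y$. The function $\tilde w=w-d/z=F_j+\sigma_jz+\cdots$ is holomorphic for $r<12\delta$, and
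\[
\Phi=d\theta+\Phi_0,\qquad\Phi_0=\Im\int\tilde w\,dz,\qquad g=2d\Re(\tilde w/\bar z)+|\tilde w|^2-\tfrac14.
\]
Thus $\nabla\Phi_0=O(r^{1-\kappa})$ and $\nabla^lg=O(r^{-\kappa-l})$. Writing $[\,\cdot\,]$ for circular means, we have
\begin{equation}\label{mean}
[g]=|F_j|^2-\tfrac14+|\sigma_j|^2r^2+O(r^4),\qquad[g^2]=2|F_j|^2r^{-2}+O(1).
\end{equation}
If $\kappa=0$, then also
\begin{equation}\label{bal}
g=-\tfrac14+2dX+O(r),\qquad\nabla\Phi_0=rY\nabla r+r^2X\nabla\theta+O(r^2).
\end{equation}
The function $\omega=\rho-S_j$ vanishes for $r\leq\e$, and for $\e\leq r\leq\delta$,
\begin{equation}\label{om}
\omega=-\frac{\e^2(1-\chi_j)g}{2S_j}+O(\e^4r^{-2\kappa})=O(\e^2r^{-\kappa}).
\end{equation}
These expansions can be differentiated twice, each derivative costing a factor $r^{-1}$.

\smallskip
\noindent\emph{Dependence on $a$.} For $a$ near a given $a^0$, consider the diffeomorphism
\[
\tau_a(z)=z+\sum_j\chi\Big(\frac{|z-a_j^0|}{3\delta}\Big)(a_j-a^0_j).
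\]
After composition with $\tau_a$, the functions $r_j,\theta_j,S_j,\chi_j,\beta_j,m_j$ are independent of $a$ in $B_{3\delta}(a_j^0)$. There $a$ enters only through the regular functions $\tilde w$ and $\Phi_0$, which are smooth in $a$ and independent of $\e$. Outside the discs $B_\delta(a_j)$, the functions $\nabla^lh$, $\nabla^lb$ and all their $a$-derivatives are $O((1+|z|)^{-2-l})$. Consequently \emph{the bounds above, and those in Lemma \ref{err} and Proposition \ref{act}, also hold for derivatives of any fixed order in $a$, taken after composition with $\tau_a$.} When $\kappa=0$ the derivatives are taken along $\M_N$, where $F_j\equiv0$.

\begin{lemma}\label{err}
There is a vector field $Z$ with $\ip{iu}{\mathcal E(u)}=\operatorname{div}Z$ and
\[
\e\|\mathcal E(u)\|_{L^2}+\|Z\|_{L^2}=O(\e^{2-\kappa}).
\]
\end{lemma}

\begin{proof}
We have $e^{-i(\phi+\psi)}\mathcal E(u)=\mathcal E_1+i\mathcal E_2$, with
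\begin{align*}
\mathcal E_1&=\Delta\rho+\rho\big(\e^{-2}(1-\rho^2)-b\big)-\rho(2\nabla\Phi+\nabla\psi)\cdot\nabla\psi,\\
\mathcal E_2&=2\nabla\rho\cdot\nabla(\Phi+\psi)+\rho\Delta\psi.
\end{align*}
Outside the discs $B_\delta(a_j)$ both are $O(\e^2(1+|z|)^{-3})$. In $B_\delta(a_j)$, the equation of $S$ turns the first two terms of $\mathcal E_1$ into $\Delta\omega-\omega\Delta S_j/S_j-\rho\chi_jg$, and in $\mathcal E_2$ we have $\nabla S_j\cdot\nabla\theta=0$. By \eqref{asy} and \eqref{om}, $\mathcal E(u)=O(\e^2(r+\e)^{-2-\kappa})$ there. This gives the first bound.

Next, $\ip{iu}{\mathcal E(u)}=\operatorname{div}(\rho^2\nabla(\Phi+\psi))$. With $\nabla^\perp=(-\partial_y,\partial_x)$, we subtract divergence free fields and define
\begin{align*}
Z={}&\rho^2\nabla(\Phi+\psi)-\nabla\Phi-\sum_j\beta_j(S_j^2-1)d_j\nabla\theta_j\\
&-\e^2\sum_j\Big(\frac{d_j}4(\beta_j-\chi_j)\nabla\theta_j-\frac12\nabla^\perp\big((\beta_j-\chi_j)X_j\big)\Big).
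\end{align*}
Then $Z=O(\e^2(1+|z|)^{-2})$ outside the discs and $Z=O(\e^2(r+\e)^{-2})$ inside them. This settles the case $\kappa=1$.

Let $\kappa=0$. For $2\e\leq r\leq\delta$, \eqref{bal} gives, up to $O(\e^2+\e^4r^{-3})$,
\begin{gather*}
(S_j^2-1)\nabla\Phi_0=-\e^2\Big(\frac Yr\nabla r+X\nabla\theta\Big),\qquad-\e^2g\nabla\Phi=\e^2\Big(\frac d4-2X\Big)\nabla\theta,\\
\rho^2\nabla\psi=3\e^2X\nabla\theta.
\end{gather*}
The sum of the left sides is the first line of $Z$. Since $\nabla^\perp X=2r^{-1}Y\nabla r$, the sum of the right sides cancels the second line. For $r\leq2\e$ we have $Z=O(\e)$. Therefore
\begin{equation}\label{Z}
Z=O\big(\e^2+\e^4(r+\e)^{-3}\big)\quad\text{for }r\leq2\delta,
\end{equation}
and $\|Z\|_{L^2}=O(\e^2)$.
\end{proof}

\subsection{Expansion of the action}

Define the Kirchhoff function
\[
W(a)=-\pi\sum_{j\neq k}d_jd_k\ln|a_j-a_k|-\pi\sum_jd_j\Re a_j.
\]
Since $dW=-2\pi\Re\sum_jd_jF_j\,da_j$, its critical points are the balanced configurations, and it is constant on $\M_N$.

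\begin{proposition}\label{act}
For general $a$,
\begin{equation}\label{exp1}
I(u_a)=C_\e+W(a)-2\pi\e^2|\ln\e|\sum_j|F_j|^2+O(\e^2).
\end{equation}
For $a\in\M_N$,
\begin{equation}\label{exp2}
I(u_a)=C_\e-\frac{9\pi}2\e^4|\ln\e|\,\Sigma(a)+O(\e^4).
\end{equation}
\end{proposition}

\begin{proof}
Let $\fp$ denote the limit as $s\to0$ of the integral over $\{\min_jr_j>s\}$, after multiples of $s^{-2}$ and $\ln s$ are discarded. Near infinity $\phi$ has a branch tending to zero. So we may integrate first in $y$, and get $\int^*\partial_y\phi=-2\pi\sum d_j\Re a_j$. Green's formula gives $\fp|h|^2=-2\pi\sum_{j\neq k}d_jd_k\ln|a_j-a_k|$. Completing a square, we find
\begin{equation}\label{split}
I(\rho e^{i\phi})=W-\frac{\e^2}4\fp b^2+\frac1{4\e^2}\sum_j\fp(\beta_jm_j+\e^2\chi_jg_j)^2+\frac12\int|\nabla\rho|^2.
\end{equation}

\emph{Step 1.} The term $\fp b^2$ is smooth in $a$ and independent of $\e$. We claim that it is constant on $\M_N$. There $T=h^2+h$ by \eqref{ric}, and the behavior at infinity gives $\sum d_ja_j=2n$. As $W$ is constant, so is $\fp|h|^2$. From $b=|h|^2+\Re h$ we get
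\[
b^2=|T|^2-\tfrac12|h|^2+\tfrac12\Re(T-h).
\]
Now $T=G'$ with $G=-\sum(z-a_j)^{-1}$. If $c_{j,l}$ are the Laurent coefficients of $G$ at $a_j$, Stokes' formula gives
\[
\int_{\min r_j>s}|T|^2=-\pi\sum_{j,l}l|c_{j,l}|^2s^{2l}=2n\pi s^{-2}+O(s^2).
\]
So $\fp|T|^2=0$. On a large disc centered at $0$, $(z-a_j)^{-2}$ has principal value integral $0$, and $(z-a_j)^{-1}$ has integral $-\pi\bar a_j$. So $\fp(T-h)=2\pi n$, and the claim follows.

\emph{Step 2.} Both $\fp\chi_jr^{-2}$ and $\fp\chi_j^2r^{-2}$ equal $2\pi\ln\e+O(1)$. By \eqref{mean}, the $j$-th part of the third term in \eqref{split} is
\[
C_\e+\frac12\fp\chi_jm_j[g]+\frac{\e^2}4\fp\chi_j^2[g^2]=C_\e+\e^2|F_j|^2\big(2\pi\ln\e+O(1)\big)+O(\e^4).
\]

\emph{Step 3.} The exterior of the discs $B_\delta(a_j)$ contributes $O(\e^4)$ to the last term of \eqref{split}. Each disc contributes
\[
C_\e+\int\partial_rS_j\,\partial_r[\omega]+\frac12\int|\nabla\omega|^2,
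\]
with integrals over $\e<r<\delta$. In general $\partial_r[\omega]=O(\e^2r^{-1})$ and $\nabla\omega=O(\e^2r^{-2})$, so both integrals are $O(\e^2)$. On $\M_N$, \eqref{mean}--\eqref{om} give
\begin{align*}
\partial_r[\omega]&=\partial_r\frac{\e^2(1-\chi_j)}{8S_j}-\e^2|\sigma_j|^2r+O(\e^2r^3+\e^4r^{-1}),\\
\nabla\omega&=2\e^2d\,Y\nabla\theta+O(\e^2+\e^4r^{-3}).
\end{align*}
Also $\partial_rS_j=\e^2r^{-3}+O(\e^4r^{-5})$. Up to $O(\e^4)$, the two terms are therefore $C_\e-2\pi\e^4|\ln\e||\sigma_j|^2$ and $2\pi\e^4|\ln\e||\sigma_j|^2$. Their sum is $C_\e+O(\e^4)$.

\emph{Step 4.} The function $\psi$ has compact support, and $Z$ differs from $\rho^2\nabla(\Phi+\psi)$ by a divergence free field. Hence
\[
I(u)-I(\rho e^{i\phi})=\int Z\cdot\nabla\psi-\frac12\int\rho^2|\nabla\psi|^2.
\]
We have $\nabla\psi=O(\e^2/r)$, with $\nabla\psi=3\e^2X\nabla\theta$ for $2\e<r<\delta$. So the last term is $-\frac{9\pi}2\e^4|\ln\e|\,\Sigma+O(\e^4)$. The first integral is $O(\e^3)$ in general, and $O(\e^4)$ on $\M_N$ by \eqref{Z}. Adding the four contributions proves both formulas.
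\end{proof}

\subsection{The nonlinear reduction}

We return to the original variable, keeping the names $u,\rho,\phi,\psi,\tau_a$. Now $\Phi=\phi+\e y/2$, $z_j=a_j/\e$, $r_j=|z-z_j|$ and $r=\min_jr_j$. By \eqref{ans},
\begin{equation}\label{ub}
\|u_a-V_{\e,a}\|_{L^\infty}\to0,\qquad|1-|u|^2|+|\nabla u|\leq C(1+r)^{-1}.
\end{equation}
We pin the vortices by a penalty. Let
\[
\Lambda(U,p)=\int|U(p+z)|^2z\,\chi(2|z|),\qquad I_a(U)=I(U)+\sum_j|\Lambda(U,z_j)|^2.
\]
Note that $\Lambda(u,z_j)=0$, and that $D_p\Lambda(v_\pm,0)$ is a positive multiple of the identity. Thus
\begin{equation}\label{inv}
D_p\Lambda(U,z_j)\text{ is invertible if }|U|^2-S(r_j)^2\text{ is small in }L^1(B_2(z_j)).
\end{equation}
For $\eta\in\mathcal H$ write $U[\eta]=e^{i\varphi}(u_a+\zeta)$. This function has finite energy and is defined up to a constant phase.

\begin{proposition}\label{red}
There is $c_0>0$ such that the following holds for small $\e$.

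\textup{(i)} Up to a constant phase, $I_a$ has exactly one critical point $U_a$ of the form $U[\eta]$ with $\|\eta\|\leq c_0$. One can take $\eta=\eta_a$ with $\|\eta_a\|=O(\e^{2-\kappa})$.

\textup{(ii)} The function $W_\e(a)=I_a(U_a)$ is smooth and has the expansions \eqref{exp1} and \eqref{exp2}, in $C^l$ for every $l$.

\textup{(iii)} $U_a$ solves \eqref{TW} if and only if $dW_\e(a)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the functional.} We have
\begin{align*}
\ip{iU[\eta]}{\partial_yU[\eta]}={}&\ip{iu}{\partial_yu}+\partial_y(\varphi+\ip{iu}\zeta)\\
&+\ip{i\zeta}{2\partial_yu+\partial_y\zeta}+(|u+\zeta|^2-1)\partial_y\varphi,
\end{align*}
where the second line is integrable. Hence
\[
\mathcal F(\eta):=I_a(U[\eta])+\tfrac12\|\Gamma_u\eta\|_{L^2}^2=I(u)+\ell(\eta)+\tfrac12\mathcal Q(\eta)+\mathcal N(\eta)
\]
is a polynomial of degree four on $\mathcal H$. Its cubic and quartic part $\mathcal N$ consists of terms from the penalty and of multiples of the integrals of
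\[
\ip u\zeta|\zeta|^2,\quad|\zeta|^4,\quad\ip u\zeta|\nabla\varphi|^2,\quad|\zeta|^2|\nabla\varphi|^2,\quad\ip{i\zeta}{\nabla\zeta}\cdot\nabla\varphi,\quad\e|\zeta|^2\partial_y\varphi.
\]
These forms are bounded uniformly in $\e$, because $H^1\subset L^4$. The linear part is $\ell(\eta)=\int\e Z(\e z)\cdot\nabla\varphi-\ip{E(u)}\zeta$, so $\|\ell\|=O(\e^{2-\kappa})$ by Lemma \ref{err}. The quadratic part is
\[
\mathcal Q(\eta)=\mathcal Q_u(\eta)+\|\Gamma_u\eta\|_{L^2}^2+8\sum_j\Big|\int\ip u\zeta(z-z_j)\chi(2r_j)\Big|^2+O(\e)\|\eta\|^2.
\]

\emph{Step 2: coercivity.} We claim that $\mathcal Q(\eta)\geq c\|\eta\|^2$ with $c>0$ independent of small $\e$. Otherwise there are sequences $\e\to0$, $a$, $\eta$ with $\|\eta\|=1$ and $\limsup\mathcal Q(\eta)\leq0$. Along a subsequence, $u(z_j+\cdot)$ converges in $C^1_{loc}$ to a vortex $v^j=e^{ic_j}v_\pm$, and $\eta(z_j+\cdot)\rightharpoonup\eta^j$. By Rellich's theorem and \eqref{ub}, $K_u(\eta)\to\sum_jK_{v^j}(\eta^j)$. The other terms on the right of \eqref{gauge} have nonnegative densities and are weakly lower semicontinuous. Hence
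\[
\sum_j\Big(\mathcal Q_{v^j}(\eta^j)+\|\Gamma_{v^j}\eta^j\|_{L^2}^2+8\Big|\int\ip{v^j}{\zeta^j}z\chi(2|z|)\Big|^2\Big)\leq0.
\]
By Lemma \ref{one}, all $\eta^j$ vanish. Then $K_u(\eta)\to0$, and \eqref{gauge} gives $\liminf\mathcal Q(\eta)\geq1$, a contradiction.

So $\mathcal F$ is uniformly convex on a ball of fixed radius. It has a unique critical point $\eta_a$ there, and $\|\eta_a\|\leq C\|\ell\|$.

\emph{Step 3: proof of \textup{(i)}.} For real $\gamma\in H^2$ let $\eta^\gamma=(\varphi+\gamma,e^{-i\gamma}(u+\zeta)-u)$, so that $U[\eta^\gamma]=U[\eta]$. The derivative of $\gamma\mapsto\Gamma_u\eta^\gamma$ at $0$ is $\Delta-\ip u{u+\zeta}$. For small $\eta$ this is a uniformly invertible map $H^2\to L^2$, since $\int|\nabla\gamma|^2+|u|^2\gamma^2\geq c\|\gamma\|_{H^1}^2$. Differentiating $\mathcal F(\eta_a^\gamma)$ at $\gamma=0$ therefore gives $\Gamma_u\eta_a=0$. So $U_a=U[\eta_a]$ is critical for $I_a$.

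Conversely, let $U[\eta]$ be critical for $I_a$ with $\|\eta\|\leq c_0$. The inverse function theorem gives $\gamma=O(\|\eta\|)$ with $\Gamma_u\eta^\gamma=0$. Then $\eta^\gamma$ is critical for $\mathcal F$, so $\eta^\gamma=\eta_a$ if $c_0$ is small.

\emph{Step 4: proof of \textup{(ii)}.} Take $\eta\circ\tau_a$ as the unknown. The coefficients of $\mathcal Q$ and $\mathcal N$ then depend on $a$ through $u\circ\tau_a$, $(\nabla u)\circ\tau_a$, $D\tau_a$ and $D^2\tau_a$. All $a$-derivatives of these are bounded in $L^\infty$, uniformly in $\e$. Those of $\ell$ are $O(\e^{2-\kappa})$. By the implicit function theorem $\eta_a\circ\tau_a$ is smooth in $a$, and differentiating $\mathcal F'(\eta_a)=0$ shows that its derivatives are $O(\e^{2-\kappa})$. Hence $W_\e(a)=\mathcal F(\eta_a)=I(u_a)+O(\e^{4-2\kappa})$ in $C^l$.

\emph{Step 5: proof of \textup{(iii)}.} Fix $a^0$, and put $U=U_{a^0}$, $\Lambda_j=\Lambda(U,z_j^0)$. The Euler-Lagrange equation of $I_{a^0}$ is
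\[
E(U)=4\sum_j\ip{\Lambda_j}{z-z_j^0}\chi(2r_j)\,U.
\]
So $U$ is smooth, and it solves \eqref{TW} exactly when all $\Lambda_j=0$. The difference of the phases, and that of the moduli, of $u_a\circ\tau_a$ and $u_{a^0}$ are smooth, the latter vanishing near the vortices. By their decay, $U_a\circ\tau_a=e^{i\varphi}(u_{a^0}+\zeta)$ with $(\varphi,\zeta)\in\mathcal H$ smooth in $a$. So $I_{a^0}(U_a\circ\tau_a)$ is stationary at $a^0$. The penalty terms agree, so
\[
W_\e(a)-I_{a^0}(U_a\circ\tau_a)=I(U_a)-I(U_a\circ\tau_a).
\]
By a change of variables, $I(\tilde U\circ\tau_a^{-1})-I(\tilde U)$ is smooth in $(a,\tilde U)$, and it vanishes for $a=a^0$. Hence $dW_\e(a^0)$ is the derivative of $I(U\circ\tau_a^{-1})$ at $a^0$. Since $U$ is critical for $I_{a^0}$, this gives
\[
dW_\e(a^0)\dot a=\frac2\e\sum_j\ip{\Lambda_j}{D_p\Lambda(U,z_j^0)\dot a_j}.
\]
We conclude by \eqref{inv}.
\end{proof}

The next lemma shows that, for solutions, closeness in $\mathcal H$ and uniform closeness are equivalent.

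\begin{lemma}\label{equiv}
Consider sequences of speeds $\e\to0$, configurations $a$, and finite energy solutions $U$ of \eqref{TW}. The following are equivalent:

\textup{(a)} $\|U-e^{ic}u_a\|_{L^\infty}\to0$ for some constants $c$;

\textup{(b)} $U=U[\eta]$ with $\|\eta\|\to0$.

\noindent In this case, for small $\e$, $U$ has a limit of modulus one at infinity.
\end{lemma}

\begin{proof}
Assume (a) or (b). Interior elliptic estimates bound $U$ in $C^3(\R^2)$. It follows that $|U|-|u|\to0$ uniformly, and that $U-e^{ic_j}u\to0$ in $C^2(B_R(z_j))$ for every $R$, with suitable constants $c_j$. A limit of translates of $U$ by points where $r\to\infty$ is harmonic of modulus one, hence constant. So $1-|U|$ and $\nabla U$ are as small as we wish on $\{r\geq R\}$, if first $R$ is large and then $\e$ is small.

On $\{r\geq1\}$ write $U=(1-f)e^{i(\phi+\vartheta)}$. The degrees of $U$ and $u$ around each $z_j$ agree, so $\vartheta$ is single valued. Adjusting $c_j$ modulo $2\pi$, we have $\vartheta-c_j\to0$ in $C^2$ on annuli around $z_j$. Define
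\[
\tilde f=f-\sum_j\chi(r_j/R)f,\qquad\tilde\vartheta=\vartheta-\sum_j\chi(r_j/R)(\vartheta-c_j),
\]
extended by $0$ and $c_j$ to the cores. Finite energy gives $\tilde f,\nabla\tilde\vartheta\in L^2$. On $\{r\geq R\}$ set
\[
B_1=(2-f)\nabla(\Phi+\vartheta),\qquad B_2=(1-f)\nabla(2\Phi+\vartheta),\qquad B_3=3f-f^2,
\]
and extend these uniformly small functions by zero. By \eqref{TW}, the field
\[
J=\ip{iU}{\nabla U}+\tfrac\e2|U|^2\nabla y-\nabla\Phi+\sum_j\chi(r_j/R)(1-S(r_j)^2)d_j\nabla\theta_j
\]
is divergence free. Define $G_1,G_2$ by
\[
\nabla\tilde\vartheta=B_1\tilde f+G_1+J,\qquad(2-\Delta)\tilde f=B_2\cdot\nabla\tilde\vartheta+B_3\tilde f+G_2.
\]
For $r\geq2R$ we have $G_1=0$, and the equation for $|U|$ gives $G_2=(1-f)(|\nabla\Phi|^2-\e^2/4)=O(r^{-2})$. For $r\leq2R$ we use the local convergence of $U$. It shows that $G_1\to0$ uniformly, and that $|G_2|\leq Cr^{-2}\mathbf 1_{\{r\geq R\}}$ for small $\e$.

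Apply the Helmholtz projection onto gradients to the first equation, which removes $J$, and apply $(2-\Delta)^{-1}$ to the second. This exhibits $(\nabla\tilde\vartheta,\tilde f)$ as the fixed point in $L^2$ of an affine map. Since the $B_i$ are small, the map is a contraction in every $L^p$, $\frac32\leq p\leq3$. Hence, for these $p$ and small $\e$,
\[
\|\nabla\tilde\vartheta\|_{L^p}+\|\tilde f\|_{W^{2,p}}\leq CR^{-2/3}.
\]
By the Sobolev and Morrey inequalities, $\tilde f\to0$ and $\tilde\vartheta\to c$ at infinity for some $c$, and $\|\tilde\vartheta-c\|_{L^\infty}\leq CR^{-2/3}$. As $R$ is arbitrarily large, (a) holds.

For (b), take $\varphi=\tilde\vartheta$ and $\zeta=e^{-i\varphi}U-u$. The region $r\leq2R$ contributes $o(1)$ to $\|\eta\|$. For $r\geq2R$,
\[
\Delta\varphi=2(1-f)^{-1}\nabla f\cdot\nabla(\Phi+\vartheta),\qquad\zeta=(1-f-\rho e^{i\psi})e^{i\phi}.
\]
Since $\|\psi\|_{H^1}=O(\e)$ and $\|1-\rho\|_{H^1(r\geq R)}=O(R^{-1})$, we get $\|\eta\|\leq CR^{-2/3}+o(1)$. Letting $R\to\infty$ slowly gives (b).
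\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{select}}

Write configurations near a compact part of $\M_N$ as $a+\nu$, with $a\in\M_N$ and $\nu\perp T_a\M_N$ small. By Proposition \ref{nondeg}, the Hessian of $W$ is nondegenerate in $\nu$. By \eqref{exp1} and Proposition \ref{red}, $W_\e-C_\e\to W$ in $C^l$, and the gradient of $W_\e$ is $O(\e^2)$ on $\M_N$, together with its tangential derivatives. So $\nu\mapsto W_\e(a+\nu)$ has a unique critical point $\nu_\e(a)$ in a fixed small ball, and $\nu_\e=O(\e^2)$ in $C^l$. Thus $W_\e(a+\nu_\e(a))=W_\e(a)+O(\e^4)$, and \eqref{exp2} gives
\begin{equation}\label{Se}
W_\e(a+\nu_\e(a))=C_\e-\frac{9\pi}2\e^4|\ln\e|\,\Sigma_\e(a),\qquad\|\Sigma_\e-\Sigma\|_{C^2}\leq\frac C{|\ln\e|}.
\end{equation}
The critical points of $W_\e$ in this neighborhood are exactly the points $a+\nu_\e(a)$ with $d\Sigma_\e(a)=0$. All our constructions commute with translations and the two reflections. Hence $\Sigma_\e(a(t))$ is independent of $t_1$ and invariant under $t\mapsto\pm\bar t$.

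\begin{proof}[Proof of Theorem \ref{main}]
The assertions on the roots follow from Proposition \ref{simple} and Lemma \ref{param}, the configuration being $a=a(0)$. The function $\Sigma_\e$ is even in $t$, so $a$ is a critical point. By Proposition \ref{red}, $U_\e=U_{a+\nu_\e(a)}$ solves \eqref{TW}. By Lemma \ref{equiv}, we can normalize its limit at infinity to be $1$, and then $\|U_\e-u_{a+\nu_\e(a)}\|_{L^\infty}\to0$. Since $\nu_\e/\e\to0$, \eqref{ub} gives $U_\e=V_{\e,a}+o(1)$. Both reflections fix $a+\nu_\e(a)$, so by uniqueness they fix $U_\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{select}]
Let $U_k$ concentrate at $a$. By \eqref{inv} and the inverse function theorem, $\Lambda(U_k,\cdot)$ has a unique zero in a fixed small disc around $a_j^k/\e_k$, at distance $o(1)$ from the center. Changing $a^k$ by $o(\e_k)$, we may assume that $\Lambda(U_k,a_j^k/\e_k)=0$ for all $j$. Then $U_k$ is critical for $I_{a^k}$. By Lemma \ref{equiv} and Proposition \ref{red}, $U_k=U_{a^k}$ up to a phase, and $dW_{\e_k}(a^k)=0$. In the limit $dW(a)=0$, so $a\in\M_N$ for some $N$. Consequently $a^k=\hat a^k+\nu_{\e_k}(\hat a^k)$, where $\hat a^k\to a$ and $d\Sigma_{\e_k}(\hat a^k)=0$. Now \eqref{Se} gives (i).

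In case (ii), the zeros of $\Lambda(U_k,\cdot)$ found above inherit the symmetry of $U_k$. So do $a^k$ and $\hat a^k$. The parameter of $\hat a^k$ thus satisfies $t=-t$, and $\hat a^k=a(0)$.

In case (iii), by \eqref{Se}, $\Sigma_\e$ has exactly one critical point near $a$ modulo translations, and it tends to $a$. Proposition \ref{red} and Lemma \ref{equiv} give existence, and the first paragraph gives uniqueness.
\end{proof}

\section{Uniqueness for three pairs and symmetry breaking for six}\label{SB}

\begin{proof}[Proof of Theorem \ref{break} \textup{(i)}]
By Theorem \ref{select}, $N\leq2$, and it suffices to show that modulo translations $a(0)$ is the only critical point of $\Sigma|_{\M_N}$ and is nondegenerate. For $N=1$ there is nothing to prove. For $N=2$, each root $\xi_j$ of $\xi^3-s_2$ has $\pi_j=1/(3\xi_j^2)$. By \eqref{SH},
\[
\Sigma=\frac38+\frac1{12}\Big(|t_2+\tfrac12|^{-4/3}+|t_2-\tfrac12|^{-4/3}\Big).
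\]
The gradient is a combination of $t_2\pm\frac12$ with negative coefficients. So a critical point lies in the interval $(-\frac12,\frac12)$, where $\Sigma$ is even and strictly convex. Hence $t_2=0$. There the Hessian is positive in the real direction and negative in the imaginary direction.
\end{proof}

Let now $N=3$. The configurations invariant under $z\mapsto-\bar z$, with barycenter $0$, are parametrized by
\[
t=\Big(0,\ i\alpha,\ i(1+\alpha^2)^{1/3}\big(\tfrac53\gamma-\alpha\big)\Big),\qquad(\alpha,\gamma)\in\R^2.
\]
Put $f(\alpha,\gamma)=H(t+\mathbf e)$ if $t\in\Omega_3$, and $f=\infty$ otherwise. By \eqref{SH}, $\Sigma=\frac34+\frac12f$. Let $c_*=2^{4/3}/3<1$.

\begin{lemma}\label{f}
The function $f:\R^2\to(0,\infty]$ is continuous, and $f(0,0)>1$. For each $c>0$, $\gamma$ is bounded on $\{f\geq c\}$. For bounded $\gamma$ and $|\alpha|\to\infty$,
\begin{equation}\label{ridge}
f=\frac13\Big|\frac12+\frac3{10}|\alpha|^{-2/3}+i\gamma\Big|^{-4/3}+O(|\alpha|^{-1}),
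\end{equation}
and this expansion can be differentiated once in $\gamma$.
\end{lemma}

\begin{proof}
Here $s_2=\frac12+i\alpha\neq0$, so $\xi=0$ is not a root of $\Theta_3$. Direct computation gives $\xi\Theta_3'-\Theta_3=5(\xi^3-s_2)^2$. It follows that $\Theta_3$ has a multiple root only on the curve $(s_2,s_3)=(L^3,L^5)$. Off this curve, at a root $\xi=\xi_j$,
\begin{equation}\label{pi}
\pi_j=\Big(\frac{\Theta_3''}{2\Theta_3'}\Big)^2-\frac{\Theta_3'''}{3\Theta_3'}=\frac{\xi(\xi^3+2s_2)}{(\xi^3-s_2)^2}=\frac{5(\xi^3+2s_2)}{\Theta_3'}.
\end{equation}
At most three of the $\pi_j$ vanish, so $f>0$. For $s_2=s_3=\frac12$, $\Theta_3$ changes sign on $0<\xi<\frac13$, and $0<\Theta_3'<\frac92$ there. The corresponding root has $\pi_j>1$, so $f(0,0)>1$.

We next expand $H$ near the curve. For $s_2=1$, $s_3=1-\frac53\mu$ and $\xi=1+X$,
\[
\Theta_3=X^3(15+15X+6X^2+X^3)-15\mu(1+X).
\]
For small $\mu$, three roots satisfy $\mu=X^3(1+O(X^2))$, and \eqref{pi} gives $\pi_j=(1+O(X^2))/(3X^2)$. Hence $\pi_j=k(\tau)/(3\tau^2)$, where $\tau$ runs over the cube roots of $\mu$ and $k(\tau)=1+k_2\tau^2+O(\tau^3)$ is holomorphic. In $\sum_\tau|k(\tau)|^2$ the terms of order two cancel. The other three roots contribute a smooth function of $\mu$. By homogeneity, for small $\mu/L^3$,
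\begin{equation}\label{cusp}
H(s)=\tfrac13|\mu|^{-4/3}\big(1+\varrho(\mu/L^3)\big)\quad\text{if }s_2=L^3,\ s_3=L^5-\tfrac53L^2\mu,
\end{equation}
where $\varrho$ is Lipschitz and $\varrho(0)=0$. In particular $f$ is continuous with values in $(0,\infty]$.

For large $|\alpha|$, let $l=\alpha^{1/3}\in\R$, and let $L$ be the cube root of $\frac12+i\alpha$ near $-il$. Then $L^2=-l^2(1+O(|l|^{-3}))$ and $L^5=-il^5-\frac56l^2+O(|l|^{-1})$. With $s_3=\frac12+t_3$, this gives
\[
\mu=\frac12+\frac3{10}l^{-2}+i\gamma+O\Big(\frac{1+|\gamma|}{|\alpha|}\Big),\qquad\partial_\gamma\mu=i+O(|\alpha|^{-1}).
\]
So \eqref{ridge} follows from \eqref{cusp}.

Finally, let $(\alpha,\gamma)\to\infty$ with $f\geq c$, and put $R=|s_2|^{1/3}+|s_3|^{1/5}$. The value of $H$ at $(s_2/R^3,s_3/R^5)$ is $R^4f\to\infty$. So every limit point of this pair has the form $(L_*^3,L_*^5)$ with $L_*\neq0$. Both entries are imaginary, hence so is $L_*=L_*^6/L_*^5$. This means that $|\alpha|\to\infty$ and $\gamma=o(|\alpha|)$. Then \eqref{cusp} applies and shows that $\mu$, and hence $\gamma$, is bounded.
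\end{proof}

\begin{proof}[Proof of Theorem \ref{break} \textup{(ii)}]
Compose $f$ with a smooth nondecreasing function which is the identity on $[0,1]$ and constant on $[2,\infty]$. The result $\tilde f$ is smooth on $\R^2$. It satisfies the Palais-Smale condition at every level in $(0,c_*)$. Indeed, by Lemma \ref{f}, an unbounded sequence at such a level has a subsequence with $|\alpha|\to\infty$ and $\gamma\to\gamma_*\neq0$, and then $\partial_\gamma f$ has a nonzero limit.

By Lemma \ref{f} again, we can fix a large $\alpha_0>0$ such that $c_2:=\sup_\gamma f(\alpha_0,\gamma)<c_*$, and then $\alpha_1>\alpha_0$ such that $f(\alpha_1,0)>c_2$. The line $\alpha=\alpha_0$ separates the points $(0,0)$ and $(\alpha_1,0)$, at both of which $\tilde f>c_2$. On the segment joining them, $\tilde f\geq c_1$ for some $c_1>0$. Thus $-\tilde f$ has mountain pass geometry. The set $\mathcal C$ of critical points with $c_1\leq f\leq c_2$ is compact and does not contain $(0,0)$.

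Choose a cutoff function $\lambda$, equal to $1$ near $\mathcal C$ and compactly supported in $\{f<c_*\}$. Put $\tilde f_\e=\tilde f+2\lambda(\Sigma_\e-\Sigma)$. By \eqref{Se}, $\tilde f_\e\to\tilde f$ in $C^1$, and the two functions agree outside a fixed compact set. The mountain pass theorem gives a critical point of $\tilde f_\e$ at a level in $[c_1-o(1),c_2+o(1)]$. These points form a Palais-Smale sequence for $\tilde f$ as $\e\to0$, so they approach $\mathcal C$. For small $\e$ they are therefore critical points of $\Sigma_\e$ in the plane $(\alpha,\gamma)$.

Since $\Sigma_\e$ is invariant under translations and under $t\mapsto-\bar t$, the corresponding configurations $a^\e$ are critical points of $\Sigma_\e$ on $\M_3$. As in the proof of Theorem \ref{main}, $\tilde U_\e=U_{a^\e+\nu_\e(a^\e)}$ solves \eqref{TW}, is even in $x$, and equals $V_{\e,a^\e}+o(1)$.

Suppose that $|\tilde U_\e|$ had a horizontal axis of symmetry along a sequence $\e\to0$. Then so would the point set of a limit $a(t)$ of $a^\e$. The axis passes through the barycenter, so it is the real axis. Since $w^2=\frac14+T$ and $w(\infty)=\frac12$, we get $w(\bar z)=\overline{w(z)}$, that is, $t=\bar t$. But $t$ is imaginary, so $t=0$. This contradicts $(0,0)\notin\mathcal C$.
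\end{proof}

\end{document}
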